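\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\pscal}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\left\| #1\right\|}
\DeclareMathOperator{\tr}{tr}

\title[Dirac-Fock ground states]{Dirac-Fock ground states\\ up to the critical nuclear charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

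\begin{abstract}
Consider $N\leq Z$ electrons in the field of nuclei of total charge $Z$. In Hartree-Fock theory they always have a ground state, in which they fill the lowest levels of their own mean-field operator. In the relativistic Dirac-Fock theory this has been known only for weak coupling, up to about $Z=22$ for neutral atoms at the physical value of the fine structure constant $\alpha$. We solve the Dirac-Fock ground state equation for every atom with $\alpha\leq1/137$ and $\alpha Z<1$, which includes all $Z\leq137$. For molecules we give an explicit condition which does not involve the total charge. We then prove that for $\alpha Z\leq\kappa<1$ and $\alpha$ small, depending only on $\kappa$, the energy has a minimizer among all the states lying in the positive subspace of their mean-field operator, and we derive the Scott correction for this minimum. The main tool is the Birman-Schwinger analysis of Dirac operators with an arbitrary charge distribution, due to Esteban, Lewin and S\'er\'e, which we apply to the unknown electronic density.

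\medskip

\noindent\textbf{Keywords:} Dirac-Fock model, ground states, Birman-Schwinger principle, fixed points, Scott correction
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider $N$ non-relativistic electrons attracted by nuclei of total charge $Z\geq N$. In the Hartree-Fock approximation their state is an operator $0\leq\gamma\leq1$ of trace $N$, and the energy attains its minimum~\cite{LieSim-77,Lieb-81}. A minimizer fills the $N$ lowest levels of the mean-field operator which it generates. This \emph{Aufbau principle} is how ground states are computed in practice.

For heavy elements the Laplacian has to be replaced by the Dirac operator $D_0$. One obtains the Dirac-Fock model~\cite{EstLewSer-08}, with the mean-field operator
$$H_\gamma=D_0-\mu\ast\frac1{|x|}+\alpha\left(\rho_\gamma\ast\frac1{|x|}-\frac{\gamma(x,y)}{|x-y|}\right).$$
Here $\alpha\simeq1/137.036$ in nature, and the measure $\mu$, of mass $\alpha Z$, describes the nuclei. The negative spectrum of $H_\gamma$ is forbidden to the electrons. The Aufbau principle therefore becomes the \emph{ground state equation}
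\begin{equation}
\boxed{\1_{(0,e)}(H_\gamma)\leq\gamma\leq\1_{(0,e]}(H_\gamma),\qquad \tr\gamma=N,}
\label{eq:GS}
\end{equation}
where $e\in(0,1]$ is the Fermi level. The Dirac-Fock energy $\cE$ is unbounded from below. Following S\'er\'e~\cite{Sere-23}, one minimizes it under a nonlinear constraint:
\begin{equation}
\boxed{E^{\rm DF}:=\inf\big\{\cE(\gamma)\ :\ 0\leq\gamma\leq\1_{(0,\infty)}(H_\gamma),\ \tr\gamma\leq N\big\}.}
\label{eq:min}
\end{equation}
A single electron has a ground state for all $\alpha Z<1$, and it is natural to ask whether $N\leq Z$ electrons do too. This question is the subject of the paper.

Solutions of the Dirac-Fock equations were constructed by Esteban-S\'er\'e~\cite{EstSer-99} and Paturel~\cite{Paturel-00}, for $\alpha Z<2/(\pi/2+2/\pi)$, that is, for a total charge $Z\leq124$. They come from linking arguments and are not known in general to satisfy~\eqref{eq:GS}. Ground states were obtained in the non-relativistic limit at fixed $N$ and $Z$ in~\cite{EstSer-01}, and for closed shells and a weak repulsion by Huber-Siedentop~\cite{HubSie-07}. To our knowledge the best result is that of S\'er\'e~\cite{Sere-23}, who solved~\eqref{eq:min} and deduced~\eqref{eq:GS} when $\alpha Z$ and $\alpha N$ are small enough. For neutral atoms his condition holds up to about $Z=22$. The elements for which the model is really needed, such as gold or uranium, have thus remained out of reach.

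\medskip

The first difficulty is that nothing is known in advance about the density $\rho_\gamma$, whose potential might close the gap of $H_\gamma$. Esteban, Lewin and S\'er\'e faced a similar problem in~\cite{EstLewSer-21b}, where they minimized the first eigenvalue of $D_0-\mu\ast|x|^{-1}$ with respect to $\mu$. Their idea is to control the gap through the Birman-Schwinger operator, uniformly in the unknown charge distribution, and to deduce compactness from the fact that no eigenvalue can be lost in the negative spectrum. They also observed that, below the first eigenvalue, an attractive potential \emph{increases} the resolvent, although the latter has no sign. We use this method with $\rho_\gamma$ as the unknown charge. It allows us to estimate the repulsion as if there were no nucleus.

The second difficulty is that the repulsion does not look small. Hardy's inequality measures its strength by $\alpha N$, which is close to one for a heavy atom. This bound ignores the Pauli principle. We replace it by a bound in terms of $\alpha N^{1/3}$ and of the repulsion \emph{energy}. A second-order version of the resolvent inequality of~\cite{EstLewSer-21b} then controls the repulsion energy by the one-electron eigenvalues. The constants in these two estimates are explicit and stay bounded as $\alpha Z\to1$. We obtain in Corollary~\ref{cor:atoms} that \textbf{the ground state equation~\eqref{eq:GS} has a solution for every atom with $N\leq Z\leq137$}, at the physical value of $\alpha$. Theorem~\ref{thm:equation} also covers molecules, including some of total charge larger than $1/\alpha$.

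The third difficulty is the constraint in~\eqref{eq:min}. Instead of retracting onto it as in~\cite{Sere-23}, we start from any admissible state and run an iteration which leads to a solution of~\eqref{eq:GS} with no larger energy. This gives in Theorem~\ref{thm:min} the \textbf{existence of a minimizer for $E^{\rm DF}$} when $\alpha Z\leq\kappa<1$ and $\alpha\leq\alpha_0(\kappa)$, with no smallness of $\alpha Z$ or $\alpha N$. This is the regime in which heavy atoms are usually studied, and in Theorem~\ref{thm:Scott} we prove the \textbf{Scott correction for $E^{\rm DF}$}. For $\kappa$ above $0.906$ these two results rely on the recent work of Ammari-Qiu~\cite{AmmQiu-26}.

Two points are left open. We have not computed $\alpha_0(\kappa)$, so we do not prove that~\eqref{eq:min} has a minimizer for heavy atoms at the physical value of $\alpha$. Also, as in~\cite{Sere-23}, Equation~\eqref{eq:GS} allows fractional occupation of the last level, and we do not prove that $\gamma$ is a projection.

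We state our results in the next section. They are proved in Sections~\ref{sec:equation}, \ref{sec:min} and~\ref{sec:Scott}, and Appendix~\ref{app} contains a comparison of $|H_\gamma|$ with $|D_0|$.

\section{Main results}

\subsection{The one-electron operator}

We use units in which $m=c=\hbar=1$, so that $D_0=\boldsymbol\alpha\cdot p+\beta$ on $L^2(\R^3,\C^4)$, with $p=-i\nabla$ and the usual Dirac matrices~\cite{Thaller}. For a finite measure $m$ we write $V_m:=m\ast|x|^{-1}$. Throughout, $\mu\geq0$ satisfies
$$\mu(\R^3)=\alpha Z,\qquad \mu(\{R\})<1\quad\text{for all }R\in\R^3,$$
and $N$ is an integer with $1\leq N\leq Z$. We need the following facts from~\cite{EstLewSer-21a,EstLewSer-21b}.

The operator $D_\mu:=D_0-V_\mu$, defined on $H^1$, has a unique self-adjoint extension with domain in $H^{1/2}$. Its essential spectrum is $\R\setminus(-1,1)$. Its min-max levels $\lambda_1\leq\lambda_2\leq\cdots$ belong to $[-1,1)$, tend to $1$ and are non-increasing in $V_\mu$. When $\lambda_1>-1$ they are the eigenvalues in the gap.

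For $-1<E<\lambda_1$ the spectrum of $K_E=\sqrt{V_\mu}(D_0-E)^{-1}\sqrt{V_\mu}$ lies strictly below $1$. Indeed, its essential spectrum ends at the largest atom of $\mu$, and an eigenvalue $1/t\geq1$ would make $E$ an eigenvalue of $D_{t\mu}$. We have
\begin{equation}
\frac1{D_\mu-E}=\frac1{D_0-E}+\frac1{D_0-E}\sqrt{V_\mu}\,\frac1{1-K_E}\,\sqrt{V_\mu}\frac1{D_0-E}.
\label{eq:resolvent}
\end{equation}
By Kato's inequality $|x|^{-1}\leq\frac\pi2|p|$, this operator is bounded from $H^{-1/2}$ to $H^{1/2}$. The last term is non-negative, so that, as noticed in~\cite{EstLewSer-21b},
\begin{equation}
\boxed{\frac1{D_\mu-E}\geq\frac1{D_0-E}\geq-\frac1{|D_0|+E}.}
\label{eq:monotone}
\end{equation}

Finally, let $\nu_0$ be the largest constant such that
\begin{equation}
\norm{\sqrt{V_m}\,D_0^{-1}\sqrt{V_m}}\leq\frac{m(\R^3)}{\nu_0}\qquad\text{for all finite }m\geq0.
\label{eq:nu0}
\end{equation}
By~\cite[Thm.~1]{EstLewSer-21b} it is also the largest constant such that $\mu(\R^3)<\nu_0$ implies $\lambda_1>0$, and $2/(\pi/2+2/\pi)\leq\nu_0\leq1$. Ammari and Qiu~\cite{AmmQiu-26} have since proved that $\lambda_1\geq\sqrt{1-\mu(\R^3)^2}$ when $\mu(\R^3)<1$, which gives $\nu_0=1$. We state Theorems~\ref{thm:min} and~\ref{thm:Scott} in terms of $\nu_0$, so that our proofs do not depend on this preprint.

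\subsection{The Dirac-Fock model}

The set of states is
$$\cK:=\big\{0\leq\gamma\leq1\ :\ \tr\gamma\leq N,\ \tr(|D_0|\gamma)<\infty\big\},$$
and the infimum in~\eqref{eq:min} is taken in $\cK$. We denote the Schatten norms by $\norm{\cdot}_q$. For a trace-class operator $\sigma$ we call $\rho_\sigma$ its density and $X_\sigma$ the operator with kernel $\sigma(x,y)/|x-y|$. We set
$$\cD(f,g):=\iint\frac{\overline{f(x)}g(y)}{|x-y|}\,dx\,dy,\qquad \cX(\sigma):=\iint\frac{|\sigma(x,y)|^2}{|x-y|}\,dx\,dy$$
and $\cD(f):=\cD(f,f)$. For $\gamma\in\cK$ we then define
$$W_\gamma:=V_{\rho_\gamma}-X_\gamma,\qquad Q(\gamma):=\tr(W_\gamma\gamma)=\cD(\rho_\gamma)-\cX(\gamma),$$
$$H_\gamma:=D_\mu+\alpha W_\gamma,\qquad \cE(\gamma):=\tr\big((D_\mu-1)\gamma\big)+\frac\alpha2Q(\gamma).$$
Traces are understood in the sense of quadratic forms on $H^{1/2}$. The Cauchy-Schwarz, Kato and Hardy inequalities give the standard bounds
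\begin{equation}
0\leq X_\gamma\leq V_{\rho_\gamma}\leq\frac\pi2\tr(|p|\gamma)\qquad\text{for }\gamma\in\cK,
\label{eq:W_bounded}
\end{equation}
\begin{equation}
\norm{V_{\rho_\sigma}\phi}+\norm{X_\sigma\phi}\leq4\norm{\sigma}_1\norm{\nabla\phi},\qquad \norm{X_\sigma\phi}^2\leq\frac\pi2\cX(\sigma)\pscal{\phi,|p|\phi}.
\label{eq:Hardy}
\end{equation}
In particular $0\leq W_\gamma\leq V_{\rho_\gamma}$. The operators $V_{\rho_\gamma}$ and $X_\gamma$ are bounded and $D_\mu$-compact, so they change neither the domain nor the essential spectrum.

\subsection{Solutions of the ground state equation}

Our first result involves the nuclei only through the number
$$B_N:=\sum_{j=1}^N\frac{1-\lambda_j}{1+4\lambda_j},$$
which is comparable to the binding energy of $N$ non-interacting electrons.

\begin{thm}[The ground state equation]\label{thm:equation}
Assume that $\lambda_1>0$ and that
\begin{equation}
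\alpha N^{1/3}\leq\frac1{15},\qquad \alpha B_N\leq\frac3{100}.
\label{eq:hyp}
\end{equation}
Then~\eqref{eq:GS} has a solution $\gamma\in\cK$ such that $H_\gamma$ has no spectrum in $[-1/4,\lambda_1)$. If $N<Z$, the Fermi level satisfies $e<1$.
\end{thm}

\begin{cor}[All subcritical atoms]\label{cor:atoms}
Let $\alpha\leq1/137$ and $\alpha Z<1$, and let $\mu$ be radial, for instance $\mu=\alpha Z\delta_0$. Then~\eqref{eq:GS} has a solution for every $N\leq Z$.
\end{cor}

\begin{proof}
Let $\kappa=\alpha Z$. Newton's theorem gives $V_\mu\leq\kappa/|x|$, so the $\lambda_j$ are bounded from below by the Coulomb levels~\cite{Thaller}
$$\Big(1+\kappa^2\big(n-k+\sqrt{k^2-\kappa^2}\big)^{-2}\Big)^{-1/2}>\ell_n:=\frac{n-1}{\sqrt{(n-1)^2+1}},\qquad 1\leq k\leq n.$$
The $n$th shell contains $2n^2$ states. For $n=1,\dots,6$ the number $(1-\ell_n)/(1+4\ell_n)$ is at most $1$, $0.077$, $0.024$, $0.011$, $0.007$ and $0.004$. Hence
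$$B_{137}\leq2+8\cdot0.077+18\cdot0.024+32\cdot0.011+50\cdot0.007+27\cdot0.004<4.$$
Since $B_N$ is increasing, $B_N/N$ is non-increasing and $\alpha N<1$, we obtain $\alpha B_N\leq4/137<3/100$. Finally, $\alpha N^{1/3}\leq\alpha^{2/3}<1/15$.
\end{proof}

\begin{remark}[Molecules]
Condition~\eqref{eq:hyp} allows $\alpha Z>1$ and $\alpha N>1$. At the physical value of $\alpha$ it holds when $N\leq760$ and $B_N\leq4.1$. For two uranium nuclei the $\lambda_j$ converge, at large separation, to the levels of the two isolated nuclei~\cite{HarKla-83}. The limit of $B_{184}$ is then smaller than $1.1$.
\end{remark}

\subsection{Existence of a minimizer}

Our second result concerns the variational problem~\eqref{eq:min}, for an arbitrary nuclear distribution.

\begin{thm}[Minimizers]\label{thm:min}
For every $0<\kappa<\nu_0$ there exists $\alpha_0(\kappa)>0$ with the following property. If $\alpha\leq\alpha_0(\kappa)$, $\alpha Z\leq\kappa$ and $N\leq Z$, then $E^{\rm DF}$ is attained and every minimizer solves~\eqref{eq:GS}.
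\end{thm}

\subsection{The Scott correction}

Theorem~\ref{thm:min} applies to neutral atoms in the limit $N=Z\to\infty$ with $\alpha Z=\kappa$ fixed and $\mu=\kappa\delta_0$. Let $E^{\rm F}$ be the many-body energy in the Furry picture, that is, the infimum of the quadratic form of
$$\sum_{j=1}^N(D_\mu-1)_j+\sum_{j<k}\frac\alpha{|x_j-x_k|}$$
over normalized antisymmetric functions in the positive spectral subspace of $D_\mu$ in each variable. Handrek and Siedentop~\cite{HanSie-15} proved for $0<\kappa<1$ that
\begin{equation}
\alpha^{-2}E^{\rm F}=e_{\rm TF}Z^{7/3}+\bigg(\frac12+\frac1{\kappa^2}\sum_{j\geq1}\big(\lambda_j-1-\lambda_j^{\rm S}\big)\bigg)Z^2+o(Z^2).
\label{eq:Scott}
\end{equation}
Here $e_{\rm TF}<0$ is the Thomas-Fermi energy for $Z=1$, and the $\lambda_j^{\rm S}$ are the eigenvalues of $-\Delta/2-\kappa/|x|$ on $L^2(\R^3,\C^2)$.

\begin{thm}[Scott correction]\label{thm:Scott}
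Let $0<\kappa<\nu_0$. In the above limit we have $E^{\rm DF}-E^{\rm F}\to0$. In particular, $E^{\rm DF}$ also has the expansion~\eqref{eq:Scott}.
\end{thm}

The first result of this kind is due to Fournais, Lewin and Triay~\cite{FouLewTri-20}. They considered the model without exchange, with an energy defined through the solutions of the Dirac-Fock equations.

\section{Solution of the ground state equation}\label{sec:equation}

In this section we prove Theorem~\ref{thm:equation}. We first derive the two estimates on the mean field described in the introduction. Then we construct fixed points of the Aufbau map and study their weak limits, in a form which will also serve in Section~\ref{sec:min}. We assume throughout that $\lambda_1>0$.

\subsection{Estimates on the mean field}

The first lemma is where the Pauli principle enters. It relies on the Fefferman-de la Llave formula~\cite{FefLla-86}, which was applied to exchange terms by Bach~\cite{Bach-92}.

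\begin{lemma}[The potential in terms of the repulsion energy]\label{lem:Pauli}
For $\gamma\in\cK$ and $\chi\in H^{1/2}$ we have
$$\pscal{\chi,V_{\rho_\gamma}\chi}\leq\frac{2\pi}3N^{1/3}\pscal{\chi,|p|\chi}+\left(\frac8{3\pi}Q(\gamma)\norm{\chi}^2\pscal{\chi,|p|\chi}\right)^{1/2}.$$
\end{lemma}

\begin{proof}
Endow the set of balls $B=B(z,r)$ with the measure $dB=\pi^{-1}r^{-5}dr\,dz$. Then $|x-y|^{-1}=\int\1_B(x)\1_B(y)\,dB$. Let $n_B=\int_B\rho_\gamma$ and $m_B=\int_B|\chi|^2$. Since $0\leq\gamma\leq1$, we have $\tr(\1_B\gamma\1_B\gamma)\leq\min(n_B,n_B^2)$. Thus
$$Q(\gamma)=\int\big(n_B^2-\tr(\1_B\gamma\1_B\gamma)\big)\,dB\geq\int(n_B-1)_+^2\,dB.$$
Writing $n_B=\min(n_B,1)+(n_B-1)_+$, we find
$$\pscal{\chi,V_{\rho_\gamma}\chi}=\int n_Bm_B\,dB\leq\int U|\chi|^2+\sqrt{Q(\gamma)\,\cD(|\chi|^2)}$$
with $U(x):=\int\min(n_B,1)\1_B(x)\,dB$. The sharp Hardy-Littlewood-Sobolev inequality, H\"older's inequality and the Sobolev inequality $(2\pi^2)^{1/3}\norm{\chi}_{L^3}^2\leq\pscal{\chi,|p|\chi}$, see~\cite{LieLos-01}, give
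$$\cD(|\chi|^2)\leq\frac43\left(\frac{16}\pi\right)^{1/3}\norm{\chi}^2\norm{\chi}_{L^3}^2\leq\frac8{3\pi}\norm{\chi}^2\pscal{\chi,|p|\chi}.$$

It remains to estimate $U$. The balls of radius $r>R$ contribute at most $\tau:=4/(3R)$ to $U(x)$. The contribution of the other balls has an integral at most $8\pi NR^2/9$. With $k:=\frac43N^{1/3}$ this means that
$$\int(U-\tau)_+\leq\frac{2\pi k^3}{3\tau^2}=\int\left(\frac k{|x|}-\tau\right)_+\qquad\text{for all }\tau>0.$$
If a set $\Omega$ has the same volume as the ball $\Omega^*=B(0,k/\tau)$, we deduce that $\int_\Omega U\leq\tau|\Omega|+\int(U-\tau)_+\leq\int_{\Omega^*}k/|x|$. By the layer cake formula, $\int U|\chi|^2\leq k\int(|\chi|^*)^2/|x|$, where $|\chi|^*$ is the symmetric decreasing rearrangement. We conclude with Kato's inequality, since replacing $\chi$ by $|\chi|^*$ does not increase $\pscal{\chi,|p|\chi}$~\cite{LieLos-01}.
\end{proof}

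We call a bounded operator $W$ \emph{moderate} when
$$0\leq W\leq\frac7{10}\left(|D_0|-\frac14\right).$$
We also set $R_\mu:=(D_\mu+1/4)^{-1}$.

\begin{lemma}[The repulsion energy in terms of the $\lambda_j$]\label{lem:BS}
Let $W$ be moderate and $H=D_\mu+W$. Then $R:=(H+1/4)^{-1}$ exists and
\begin{equation}
R+\frac3{10}RWR\leq R_\mu.
\label{eq:second_order}
\end{equation}
The spectrum of $H$ in $[-1/4,1)$ consists of eigenvalues $\eps_j\geq\lambda_j$, and $\||D_0|^{1/2}H^{-1}\|$ is bounded by a constant depending only on $\mu$. If $\gamma\in\cK$ commutes with $H$ and $\gamma\leq\1_{(0,1]}(H)$, then
\begin{equation}
\tr(W\gamma)\leq\frac{50}3B_N.
\label{eq:apriori}
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:monotone} with $E=-1/4$ we have $G:=1+\sqrt WR_\mu\sqrt W\geq3/10$. Hence
\begin{equation}
R=R_\mu-R_\mu\sqrt W\,G^{-1}\sqrt WR_\mu
\label{eq:R}
\end{equation}
exists and is bounded from $H^{-1/2}$ to $H^{1/2}$, uniformly in $W$. Using the resolvent identity twice, we get $R_\mu=R+R\sqrt W\,G\sqrt WR$, which gives~\eqref{eq:second_order}. In particular $R\leq R_\mu$. The statement on the spectrum is the usual min-max principle for these two bounded operators above the level $4/5$. It implies $\|H^{-1}\|\leq\max(4,1/\lambda_1)$, and the bound on $|D_0|^{1/2}H^{-1}$ follows from $H^{-1}=R(1+H^{-1}/4)$.

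On the range of $\gamma$ we have $R\geq4/5$, hence $R\gamma R\geq\frac{16}{25}\gamma$. Taking the trace of~\eqref{eq:second_order} against $\gamma$, we find
$$\frac3{10}\cdot\frac{16}{25}\tr(W\gamma)\leq\tr\Big(\big(R_\mu-\tfrac45\big)\gamma\Big)\leq\sum_{j=1}^N\left(\frac4{1+4\lambda_j}-\frac45\right)=\frac{16}5B_N.\qedhere$$
\end{proof}

The inequality $R\leq R_\mu$ also prevents bound states from escaping to infinity. Let $\zeta_L=\zeta(\cdot/L)$, where $0\leq\zeta\leq1$ is smooth, vanishes for $|x|\leq1$ and equals one for $|x|\geq2$.

\begin{lemma}[Localization]\label{lem:loc}
Let $\gamma\in\cK$ and let $W$ be either $\alpha V_{\rho_\gamma}$ or $t\alpha W_\gamma$ with $0\leq t\leq1$. Assume that $W$ is moderate. If $\norm{\psi}=1$ and $(D_\mu+W-\eps)\psi=f$ with $0\leq\eps\leq1$, then
$$(1-\eps)\norm{\zeta_L\psi}^2\leq\omega(L)+C\norm{\zeta_Lf}.$$
Here $C$ and $\omega$ depend only on $\mu$, $\alpha$ and $N$, and $\omega(L)\to0$ as $L\to\infty$.
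\end{lemma}

\begin{proof}
We have $\|[X_\gamma,\zeta_L]\|\leq\|\nabla\zeta_L\|_{L^\infty}\|\gamma\|_2$. Therefore $g:=(D_\mu+W-\eps)\zeta_L\psi$ satisfies $\norm{g}\leq C/L+\norm{\zeta_Lf}$. Moreover $R\leq4/5+J$, where $J:=(R_\mu-4/5)_+$ is compact. Taking the scalar product of $\zeta_L\psi=(\eps+1/4)R\zeta_L\psi+Rg$ with $\zeta_L\psi$, we obtain
$$\frac45(1-\eps)\norm{\zeta_L\psi}^2\leq\frac54\norm{\zeta_LJ\zeta_L}+C\norm{g}.$$
The first term on the right tends to zero because $J$ is compact.
\end{proof}

\subsection{Fixed points and their weak limits}

For $\gamma,\sigma\in\cK$ we write
$$H_{\gamma,\sigma}:=D_\mu+\alpha V_{\rho_\gamma}-\alpha X_\sigma=H_\gamma+\alpha X_{\gamma-\sigma}.$$
All the operators $H$ below are bounded and relatively compact perturbations of $D_\mu$. We say that $\gamma$ \emph{fills $H$ up to $e$} when $\1_{(0,e)}(H)\leq\gamma\leq\1_{(0,e]}(H)$. For $0\leq\eta<1$, let $\cA_\eta(H)$ be the set of the $\gamma$ which fill $H$ up to some $e\leq1-\eta$ and satisfy $\tr\gamma\leq N$, with equality if $e<1-\eta$. These are exactly the minimizers of $\tr((H-1+\eta)\gamma)$ under the constraints $0\leq\gamma\leq\1_{(0,\infty)}(H)$ and $\tr\gamma\leq N$. Thus $\cA_\eta(H)$ is convex and not empty.

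We fix $M>0$, set $\cK_M:=\{\gamma\in\cK:\tr(|D_0|\gamma)\leq MN\}$ and consider operators such that
\begin{equation}
\big\||D_0|^{1/2}H^{-1}\big\|^2\leq M.
\label{eq:M}
\end{equation}
They have a common gap around the origin. Their normalized eigenfunctions with eigenvalue in $(0,1]$ satisfy $\pscal{\psi,|D_0|\psi}\leq M$, so that $\cA_\eta(H)\subset\cK_M$. We will use the following closure property:
\begin{itemize}
\item[$(\ast)$] Let $H_n$ satisfy~\eqref{eq:M} and tend to $H$ in the strong resolvent sense. If $\gamma_n$ fills $H_n$ up to $e_n\to e$ and $\gamma_n\rightharpoonup\gamma$ weakly, then $\gamma$ fills $H$ up to $e$.
\end{itemize}
Indeed, let $f\in C_c((0,e))$ and $g\in C_c((0,e+2\delta))$ take values in $[0,1]$, with $g=1$ on $[M^{-1/2},e+\delta]$. Then $f(H_n)\leq\gamma_n\leq g(H_n)$ for large $n$. We let $n\to\infty$, and then $f\uparrow\1_{(0,e)}$ and $\delta\to0$.

\begin{prop}[Fixed points]\label{prop:fixed}
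For $\gamma\in\cK_M$, define $W(\gamma)$ and $H(\gamma)$ in one of the following two ways:
\begin{itemize}
\item[(I)] $W(\gamma)=t(\gamma)\alpha W_\gamma$ and $H(\gamma)=D_\mu+W(\gamma)$, where $t(\gamma)\in[0,1]$ is a continuous function of $Q(\gamma)$;
\item[(II)] $W(\gamma)=\alpha V_{\rho_\gamma}$ and $H(\gamma)=H_{\gamma,\sigma}$, where $\sigma\in\cK$ is fixed.
\end{itemize}
Assume that $W(\gamma)$ is moderate and $H(\gamma)$ satisfies~\eqref{eq:M} for all $\gamma\in\cK_M$. Then for every $0<\eta<1$ there exists $\gamma\in\cK_M$ with $\gamma\in\cA_\eta(H(\gamma))$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:loc} to the eigenfunctions of $H(\gamma)$ with eigenvalue in $(0,1-\eta]$. In case (I) we have $f=0$. In case (II) we have $f=\alpha X_\sigma\psi$, and by~\eqref{eq:Hardy}
\begin{equation}
\norm{\zeta_Lf}^2\leq\frac\pi2\alpha^2M\,\cX(\zeta_L\sigma)\underset{L\to\infty}\longrightarrow0.
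\label{eq:tail}
\end{equation}
The union over $\gamma\in\cK_M$ of the sets $\cA_\eta(H(\gamma))$ is thus a subset of $\cK_M$ with uniformly tight densities. By Rellich's theorem it is relatively compact in the trace class. Its closed convex hull $\mathcal C\subset\cK_M$ is compact.

The map $\gamma\mapsto\cA_\eta(H(\gamma))$ sends $\mathcal C$ to its non-empty convex subsets. Let us check that its graph is closed. By~\eqref{eq:W_bounded}, $Q$ is Lipschitz on $\cK_M$ for the trace norm and the operators $W(\gamma)$ are uniformly bounded. Hence, by~\eqref{eq:Hardy}, $\gamma_n\to\gamma$ implies that $W(\gamma_n)\to W(\gamma)$ strongly, and $(\ast)$ applies. The condition on the trace passes to the limit as well. We conclude by the Kakutani fixed point theorem in Banach spaces~\cite{Fan-52}.
\end{proof}

\begin{prop}[Weak limits]\label{prop:limit}
Let $\gamma_n,\sigma_n\in\cK_M$ be such that $\alpha V_{\rho_{\gamma_n}}$ is moderate, $H_n:=H_{\gamma_n,\sigma_n}$ satisfies~\eqref{eq:M}, and $\gamma_n\in\cA_{\eta_n}(H_n)$ with $0\leq\eta_n\to0$. Let $\gamma$ be the weak limit of a subsequence.
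\begin{itemize}
\item[(I)] If $\cX(\gamma_n-\sigma_n)\to0$, then $\gamma$ solves~\eqref{eq:GS}, with $e<1$ if $N<Z$. The subsequence converges in trace norm.
\item[(II)] If $\sigma_n=\sigma$ for all $n$, then $\gamma\in\cA_0(H_{\gamma,\sigma})$.
\end{itemize}
\end{prop}

\begin{proof}
Let $H=H_\gamma$ in case (I) and $H=H_{\gamma,\sigma}$ in case (II). We may assume that the Fermi levels $e_n$ tend to some $e\leq1$.

\medskip

\noindent$\bullet$ \textit{Step 1. Convergence of the operators.}
By Rellich's theorem, $\1_B(\gamma_n-\gamma)\1_B\to0$ in trace norm for every ball $B=B(0,L)$. Let $\phi\in C^\infty_c$. By~\eqref{eq:Hardy}, the contribution of this part of $\gamma_n-\gamma$ to $V_{\rho_{\gamma_n}-\rho_\gamma}\phi$ and to $X_{\gamma_n-\gamma}\phi$ tends to zero. The remaining part contributes $O(1/L)$ uniformly in $n$, since it only involves distances $|x-y|\geq L/2$ when $L$ is large. In case (I) we also have $X_{\gamma_n-\sigma_n}\phi\to0$ by~\eqref{eq:Hardy}. All these operators are uniformly bounded, so $H_n-H\to0$ strongly. By $(\ast)$, $\gamma$ fills $H$ up to $e$.

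\medskip

\noindent$\bullet$ \textit{Step 2. The case $e<1$.}
We then have $\tr\gamma_n=N$ for large $n$. We apply Lemma~\ref{lem:loc} to the occupied eigenfunctions. In case (I) we take $W=\alpha W_{\gamma_n}$, so that $\norm{f}^2\leq C\cX(\gamma_n-\sigma_n)\to0$. In case (II) we use~\eqref{eq:tail}. In both cases
$$\lim_{L\to\infty}\limsup_{n\to\infty}\tr(\zeta_L\gamma_n\zeta_L)=0,$$
hence $\tr\gamma=N$. Whatever the value of $e$, we have now shown that $\gamma\in\cA_0(H)$. This proves (II).

\medskip

\noindent$\bullet$ \textit{Step 3. The case $e=1$ in (I).}
Now $\1_{(0,1)}(H)\leq\gamma$ has a finite rank. Assume that $\tr\gamma<Z$. For $u\in C^\infty_c(\R^3,\C^2)$ let $u_L=L^{-3/2}u(\cdot/L)$ and $\phi_L=(u_L,\frac12\boldsymbol\sigma\cdot p\,u_L)$, where $\boldsymbol\sigma$ denotes the Pauli matrices. Then $(D_0-1)\phi_L=(\frac12p^2u_L,0)=O(L^{-2})$, and $\norm{(H-1)\phi_L}=O(1/L)$ by Hardy's inequality. Since $X_\gamma\geq0$, we obtain
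$$\norm{(H-1)\phi_L}^2+\pscal{\phi_L,(H-1)\phi_L}\leq\frac{\alpha(\tr\gamma-Z)}L\int\frac{|u|^2}{|x|}+o\left(\frac1L\right),$$
uniformly for normalized $u$ in any finite-dimensional space. The left side is the quadratic form of $H(H-1)$. Thus $\1_{(0,1)}(H)$ has an infinite rank, a contradiction. We conclude that $e=1$ forces $\tr\gamma=N=Z$.

In case (I) we therefore always have $\tr\gamma=N\geq\tr\gamma_n$. For non-negative operators, weak convergence and convergence of the traces imply convergence in trace norm.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equation}}

We weaken the repulsion when it is too large, and then show that this does not happen at a fixed point. For $\gamma\in\cK$ let
$$t(\gamma):=\min\left\{1,\big(2\alpha^2Q(\gamma)\big)^{-1/2}\right\}.$$
By Lemma~\ref{lem:Pauli} and~\eqref{eq:hyp}, for $\norm{\chi}=1$ and $T=\pscal{\chi,|p|\chi}$ we have
$$t(\gamma)\alpha\pscal{\chi,V_{\rho_\gamma}\chi}\leq\frac{2\pi}{45}T+\sqrt{\frac{4T}{3\pi}}\leq0.14\,T+(0.35\,T+0.31).$$
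Since $0.49^2+0.485^2<0.7^2$, the Cauchy-Schwarz inequality gives $0.49|p|+0.31\leq0.7(|D_0|-1/4)$. Hence $t(\gamma)\alpha V_{\rho_\gamma}$ and $t(\gamma)\alpha W_\gamma$ are moderate for every $\gamma\in\cK$.

By Lemma~\ref{lem:BS}, case (I) of Proposition~\ref{prop:fixed} applies with a constant $M$ depending only on $\mu$. Let $\gamma_\eta$ be the resulting fixed point and $q=\alpha^2Q(\gamma_\eta)$. From~\eqref{eq:apriori} and~\eqref{eq:hyp} we get
$$t(\gamma_\eta)\,q\leq\frac{50}3\alpha B_N\leq\frac12.$$
If $q>1/2$, the left side equals $\sqrt{q/2}>1/2$, which is impossible. Thus $t(\gamma_\eta)=1$ and $\gamma_\eta\in\cA_\eta(H_{\gamma_\eta})$. We let $\eta\to0$ and apply case (I) of Proposition~\ref{prop:limit} with $\sigma_n=\gamma_n$. The limit $\gamma$ solves~\eqref{eq:GS}. The operator $\alpha W_\gamma$ is moderate, as a strong limit of moderate operators, and the statement on the spectrum follows from Lemma~\ref{lem:BS}.\qed

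\section{Existence of a minimizer}\label{sec:min}

In this section we prove Theorem~\ref{thm:min}. The idea is that states of low energy have a bounded kinetic energy per particle. By the Pauli principle they must then spread over a volume of order at least $N$, which makes their mean field small even when $\alpha N$ is not.

We assume that $\alpha N\leq\alpha Z\leq\kappa<\nu_0$, so that $\lambda_1>0$. The constants $C,c>0$ depend only on $\kappa$. We write $P^\pm(H):=\1_{(0,\infty)}(\pm H)$.

\subsection{Dependence of the positive subspace on the mean field}

We need the following comparison, which is proved in Appendix~\ref{app}.

\begin{lemma}[Comparison with the free operator]\label{lem:abs}
There exist $s\in(1/2,1)$, $C_0\geq1$ and $\delta_0>0$, depending only on $\kappa$, with the following property. If $\gamma,\sigma\in\cK$ and $\pm\alpha X_{\gamma-\sigma}\leq\delta_0|D_0|$, then
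\begin{equation}
C_0^{-1}|D_0|^a\leq|H_{\gamma,\sigma}|^a\leq C_0|D_0|^a\qquad\text{for }0\leq a\leq2s.
\label{eq:abs}
\end{equation}
\end{lemma}

We fix $M:=2C_0^2$, so that~\eqref{eq:abs} implies~\eqref{eq:M}. The Hardy-Littlewood-Sobolev and H\"older inequalities, together with Daubechies' inequality $\int\rho_\gamma^{4/3}\leq C\tr(|p|\gamma)$ for $0\leq\gamma\leq1$~\cite{Daubechies-83}, give
\begin{equation}
\cD(\rho_\gamma)\leq CN^{2/3}\tr(|p|\gamma)\qquad\text{for }\gamma\in\cK.
\label{eq:Daubechies}
\end{equation}
For $\gamma\in\cK_{C_0^2M}$ this yields $\alpha^2\cD(\rho_\gamma)\leq C\alpha^2N^{5/3}\leq C\alpha^{1/3}$. Since $H^{1/4}\subset L^{12/5}$, we also have $\cD(|\chi|^2)^{1/2}\leq C\langle\chi,|D_0|^{1/2}\chi\rangle$. By the Cauchy-Schwarz inequality for $\cD$,
\begin{equation}
0\leq\alpha X_\gamma\leq\alpha V_{\rho_\gamma}\leq C\alpha^{1/6}|D_0|^{1/2}\qquad\text{for }\gamma\in\cK_{C_0^2M}.
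\label{eq:small}
\end{equation}
We take $\alpha$ so small that, for all $\gamma,\sigma\in\cK_M$, the potential $\alpha V_{\rho_\gamma}$ is moderate and~\eqref{eq:abs} holds.

\begin{lemma}[Change of projection]\label{lem:proj}
Let $\gamma,\sigma,\gamma',\sigma'\in\cK_M$, $H=H_{\gamma,\sigma}$ and $H'=H_{\gamma',\sigma'}$. If $\gamma\leq P^+(H)$ and $\gamma'\in\cA_0(H')$, then
$$\tr\big((H'-1)(\gamma'-\gamma)\big)\leq C\alpha^{7/6}\Big(\cD(\rho_{\gamma'}-\rho_\gamma)+\cX(\sigma'-\sigma)\Big).$$
\end{lemma}

\begin{proof}
Call $\Delta$ the sum in the parenthesis on the right. We use $P^+(H')\gamma P^+(H')$ as a trial state in the minimization problem solved by $\gamma'$. This gives
\begin{equation}
\tr\big((H'-1)(\gamma'-\gamma)\big)\leq\big\|(|H'|+1)^{1/2}P^-(H')\sqrt\gamma\big\|_2^2.
\label{eq:trial}
\end{equation}
Differentiating $e^{-u|H'|}P^-(H')P^+(H)e^{-u|H|}$ in $u$, we find
$$P^-(H')\sqrt\gamma=-\int_0^\infty e^{-u|H'|}P^-(H')\,(H'-H)\,e^{-u|H|}\sqrt\gamma\,du.$$
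By~\eqref{eq:abs} we have $\|(|H'|+1)^{1/2}e^{-u|H'|}|D_0|^{1/4}\|\leq Cu^{-3/4}e^{-cu}$, which is integrable. It is therefore enough to show that $A:=e^{-u|H|}\sqrt\gamma$ satisfies
\begin{equation}
\big\||D_0|^{-1/4}(H'-H)A\big\|_2^2\leq C\alpha^{7/6}\Delta.
\label{eq:HS}
\end{equation}

We argue by duality. Let $F=|D_0|^{-1/4}F_0$ with $\norm{F_0}_2=1$, and set $Y=AF^*$, $f=\rho_{AA^*}$ and $g=\rho_{FF^*}$. We have $|Y(x,y)|^2\leq f(x)g(y)$ and $|\rho_Y|^2\leq fg$. Hence both $\cX(Y)$ and $\cD(\rho_Y)$ are at most $\cD(f,g)$. By~\eqref{eq:abs}, $AA^*\in\cK_{C_0^2M}$, so that~\eqref{eq:small} gives $\alpha\cD(f,g)\leq C\alpha^{1/6}$. Since $H'-H=\alpha V_{\rho_{\gamma'}-\rho_\gamma}-\alpha X_{\sigma'-\sigma}$, we obtain
$$\big|\tr\big((H'-H)Y\big)\big|^2\leq2\alpha^2\Delta\,\cD(f,g)\leq C\alpha^{7/6}\Delta.$$
This is~\eqref{eq:HS}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:min}}

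We call $\gamma\in\cK$ admissible when $\gamma\leq P^+(H_\gamma)$. The state $\gamma=0$ is admissible, so that $E^{\rm DF}\leq0$.

\medskip

\noindent$\bullet$ \textit{Step 1. Bound on the kinetic energy.}
Let $\gamma$ be admissible with $\cE(\gamma)\leq0$. Lemma~\ref{lem:abs} with $\sigma=\gamma$ and~\eqref{eq:Daubechies} give
$$C_0^{-1}\tr(|D_0|\gamma)\leq\tr(H_\gamma\gamma)=\cE(\gamma)+\tr\gamma+\frac\alpha2Q(\gamma)\leq N+C\alpha^{1/3}\tr(|D_0|\gamma).$$
For small $\alpha$ we conclude that $\gamma\in\cK_M$.

\medskip

\noindent$\bullet$ \textit{Step 2. An iteration which lowers the energy.}
Let $\gamma_0$ be admissible with $\cE(\gamma_0)\leq0$, and set $\gamma_{-1}:=\gamma_0$. We proceed as one usually does for a difference of convex functions, and freeze the concave part, which is here the exchange term. By case (II) of Propositions~\ref{prop:fixed} and~\ref{prop:limit}, we can find inductively $\gamma_k\in\cK_M$ such that
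$$\gamma_k\in\cA_0(H_k)\quad\text{for }k\geq1,\qquad\text{where }H_k:=H_{\gamma_k,\gamma_{k-1}}.$$
Note that $\gamma_k\leq P^+(H_k)$ also holds for $k=0$. Let $d_k:=\cD(\rho_{\gamma_k}-\rho_{\gamma_{k-1}})$ and $x_k:=\cX(\gamma_k-\gamma_{k-1})$, so that $x_0=0$. We expand the direct term around $\gamma_{k+1}$ and the exchange term around $\gamma_k$, and obtain
$$\cE(\gamma_{k+1})-\cE(\gamma_k)=\tr\big((H_{k+1}-1)(\gamma_{k+1}-\gamma_k)\big)-\frac\alpha2(d_{k+1}+x_{k+1}).$$
By Lemma~\ref{lem:proj}, the trace is at most $\frac\alpha4(d_{k+1}+x_k)$ for small $\alpha$. Hence
$$\cE(\gamma_{k+1})+\frac\alpha4x_{k+1}\leq\cE(\gamma_k)+\frac\alpha4x_k-\frac\alpha4x_{k+1}.$$
The energy is bounded on $\cK_M$. It follows that $x_k\to0$ and that $\cE(\gamma_k)\leq\cE(\gamma_0)-\alpha x_1/4$ for $k\geq1$.

\medskip

\noindent$\bullet$ \textit{Step 3. Passing to the limit.}
By case (I) of Proposition~\ref{prop:limit}, a subsequence of $\gamma_k$ converges in trace norm to a solution $\gamma\in\cK_M$ of~\eqref{eq:GS}. Since $\gamma_k\leq\1_{(0,1]}(H_k)$, Inequality~\eqref{eq:abs} gives $\tr(|D_0|^{2s}\gamma_k)\leq C_0N$, with $s>1/2$. Thus $|D_0|^{1/2}\gamma_k|D_0|^{1/2}$ converges in trace norm as well, and so does the energy. We have proved that
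\begin{equation}
\cE(\gamma)\leq\cE(\gamma_0)-\frac\alpha4\cX(\gamma_1-\gamma_0).
\label{eq:descent}
\end{equation}

\medskip

\noindent$\bullet$ \textit{Step 4. Conclusion.}
Solutions of~\eqref{eq:GS} are admissible. By~\eqref{eq:descent} there exists a minimizing sequence for $E^{\rm DF}$ made of such solutions in $\cK_M$. The argument of Step~3, now with $\sigma_n=\gamma_n$, shows that a subsequence converges to a minimizer.

If $\gamma_0$ is any minimizer,~\eqref{eq:descent} forces $\gamma_1=\gamma_0$, that is, $\gamma_0\in\cA_0(H_{\gamma_0})$. Proposition~\ref{prop:limit}, applied to the constant sequence, then shows that $\gamma_0$ solves~\eqref{eq:GS}.\qed

\section{The energy of large atoms}\label{sec:Scott}

Here we prove Theorem~\ref{thm:Scott}. We have $\mu=\kappa\delta_0$ and $\alpha=\kappa/N$, so that $D_\mu$ and $P^\pm:=P^\pm(D_\mu)$ do not depend on $N$. The Coulomb levels satisfy $\sum_{j\leq N}(1-\lambda_j)\leq CN^{1/3}$. Let $\gamma$ be a minimizer for $E^{\rm DF}$, and write $\rho=\rho_\gamma$, $W=\alpha W_\gamma$ and $H=H_\gamma$.

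\medskip

\noindent$\bullet$ \textit{Step 1. The mean field is uniformly small.}
By~\eqref{eq:apriori} we have $\alpha Q(\gamma)\leq CN^{1/3}$. Kato's inequality gives $\cX(\gamma)\leq\frac\p2\tr(|p|\gamma)\leq CN$. Hence $\cD(\rho)\leq CN^{4/3}$. We claim that
\begin{equation}
\norm{W}\leq w:=\alpha\norm{V_\rho}_{L^\infty}=o(N^{-1/3}).
\label{eq:w}
\end{equation}
For $\ell>0$ we have $|x|^{-1}\leq\max(|x|,\ell)^{-1}+v_\ell(x)$ with $v_\ell=|x|^{-1}\1_{|x|<\ell}$. The first term is the potential of a unit charge spread over a sphere of radius $\ell$. It contributes at most $\sqrt{\cD(\rho)/\ell}$ to $V_\rho(y)$.

For the second term we pick $3/(2s)<q<3$. By the Kato-Seiler-Simon inequality~\cite[Thm.~4.1]{Simon}, $|D_0|^{-s}v_\ell(\cdot-y)|D_0|^{-s}$ has a finite $q$th Schatten norm, independent of $y$. By~\eqref{eq:abs}, $|D_0|^s\gamma|D_0|^s$ has norm at most $C$ and trace at most $CN$. H\"older's inequality now gives
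$$\norm{V_\rho}_{L^\infty}\leq CN^{2/3}\ell^{-1/2}+C_\ell N^{1-1/q}.$$
Since $1-1/q<2/3$ and $\ell$ is arbitrary,~\eqref{eq:w} follows.

\medskip

\noindent$\bullet$ \textit{Step 2. Most electrons are slow.}
We claim that for any sequence of states $\sigma=\sigma_N\in\cK$,
\begin{equation}
\tr(|D_\mu-1|\sigma)=o(N)\quad\Longrightarrow\quad\tr(|p|\sigma)=o(N).
\label{eq:slow}
\end{equation}
Let $0<\delta<1$ and let $0\leq f\leq1$ be continuous, equal to one near $1$ and supported in $(1-\delta,1+\delta)$. By~\eqref{eq:abs} for $D_\mu$ we have $|p|\leq2f(D_\mu)|p|f(D_\mu)+C_\delta|D_\mu-1|$. The operator $f(D_\mu)-f(D_0)$ is compact by~\eqref{eq:resolvent} and bounded from $L^2$ to $H^s$. It is thus compact from $L^2$ to $H^{1/2}$. Since $f(D_0)|p|f(D_0)\leq2\sqrt\delta$, we obtain
$$|p|\leq4\sqrt\delta+J_\delta+C_\delta|D_\mu-1|$$
with $J_\delta$ compact. As $0\leq\sigma\leq1$, we have $\tr(J_\delta\sigma)=o(N)$, and~\eqref{eq:slow} follows.

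The claim applies to $\gamma$. Indeed, since $\eps_j\geq\lambda_j$,
$$\norm{(D_\mu-1)\sqrt\gamma}_2\leq\Big(\sum_{j\leq N}(1-\lambda_j)^2\Big)^{1/2}+w\sqrt N=o(\sqrt N).$$
In particular $\alpha\cX(\gamma)\to0$.

\medskip

\noindent$\bullet$ \textit{Step 3. Proof that $E^{\rm F}\leq E^{\rm DF}+o(1)$.}
If $H\psi=\eps\psi$ with $\eps>0$, then $P^-\psi=(\eps+|D_\mu|)^{-1}P^-W\psi$. Therefore
$$y^2:=\big\||D_\mu|^{1/2}P^-\sqrt\gamma\big\|_2^2\leq\norm{W\sqrt\gamma}_2^2\leq w\,\alpha Q(\gamma)\longrightarrow0.$$
Let $\gamma_\pm=P^\pm\gamma P^\pm$ and $\tau=\gamma_+-\gamma=\gamma_--P^-\gamma-\gamma P^-$. We have
$$\cE(\gamma_+)-\cE(\gamma)\leq\tr\big((|D_\mu|+1)\gamma_-\big)+\tr(W\tau)+\frac\alpha2\cD(\rho_\tau).$$
The first term is at most $2y^2$ and the second at most $wy^2+2y\|W\sqrt\gamma\|_2$. Since $|\rho_\tau|\leq\rho_{\gamma_-}+2\sqrt{\rho\,\rho_{\gamma_-}}$, the third is at most $\alpha\cD(\rho_{\gamma_-})+4\alpha\cD(\rho,\rho_{\gamma_-})\leq Cy^4+4wy^2$. All three tend to zero.

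We have $0\leq N-\tr\gamma_+\leq y^2$. To restore the trace we take a convex combination of $\gamma_+$ with the projection on the first $2N$ eigenfunctions of $D_\mu$, the latter with a weight at most $y^2/N$. By~\eqref{eq:abs} and~\eqref{eq:Daubechies}, the energy is a quadratic polynomial in this weight with coefficients $O(N)$. It therefore changes by $O(y^2)$. Lieb's variational principle~\cite{Lieb-81} states that $E^{\rm F}\leq\cE(\sigma)$ for every $\sigma\in\cK$ with $\sigma\leq P^+$ and $\tr\sigma=N$. This gives the desired bound.

\medskip

\noindent$\bullet$ \textit{Step 4. Proof that $E^{\rm DF}\leq E^{\rm F}+o(1)$.}
For large $N$ we have $H_-:=P^-HP^-\leq-1/2$ on the range of $P^-$. By the Schur complement formula, the compression of $H^{-1}$ to the range of $P^+$ is the inverse of the positive operator
$$S:=P^+HP^+-P^+WH_-^{-1}P^-WP^+\leq P^+\big(D_\mu+(1+2w)W\big)P^+.$$
The $j$th min-max level of $S$ is thus at least the $j$th eigenvalue $\eps_j$ of $H$ in $(0,1)$, where $\eps_j:=1$ if there is no such eigenvalue.

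Let $\Psi$ be a trial state for $E^{\rm F}$ with energy $E^{\rm F}+o(1)$, and let $\sigma$ be its one-particle density matrix. Then $\tr((H-1)\gamma)=\sum_{j\leq N}(\eps_j-1)\leq\tr((S-1)\sigma)$. Since $E^{\rm DF}=\tr((H-1)\gamma)-\frac\alpha2Q(\gamma)$, we find
\begin{align*}
E^{\rm DF}&\leq\tr\big((D_\mu-1)\sigma\big)+(1+2w)\alpha\cD(\rho,\rho_\sigma)-\frac\alpha2\cD(\rho)+\frac\alpha2\cX(\gamma)\\
&\leq\tr\big((D_\mu-1)\sigma\big)+\frac\alpha2\cD(\rho_\sigma)+2(w+w^2)\alpha\cD(\rho)+\frac\alpha2\cX(\gamma).
\end{align*}
The last two terms tend to zero by Steps~1 and~2. By the Lieb-Oxford inequality~\cite{LieOxf-81}, the sum of the first two is at most the energy of $\Psi$ plus $C\alpha\int\rho_\sigma^{4/3}\leq C\alpha\tr(|p|\sigma)$. By Step~3 the energy of $\Psi$ is at most $1$ for large $N$, hence
$$\tr(|D_\mu-1|\sigma)\leq1+2\sum_{j\leq N}(1-\lambda_j)=o(N).$$
Thus $\alpha\tr(|p|\sigma)\to0$ by~\eqref{eq:slow}, and $E^{\rm DF}-E^{\rm F}\to0$. Since $\alpha^{-2}=Z^2/\kappa^2$, the expansion of $E^{\rm DF}$ follows from~\eqref{eq:Scott}.\qed

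\appendix

\section{The absolute value of the mean-field operator}\label{app}

We prove Lemma~\ref{lem:abs}. A comparison of this type was obtained for local potentials in~\cite{FouLewTri-20}. Here we deduce it by interpolation from the uniform Birman-Schwinger bound~\eqref{eq:nu0}. The second step is \v Sne\u{\i}berg's classical argument on the stability of invertibility in an interpolation scale. We write $H=H_{\gamma,\sigma}$ and $\Lambda=|D_0|$.

\medskip

\noindent$\bullet$ \textit{Step 1. Invertibility in the energy space.}
By~\eqref{eq:resolvent} and~\eqref{eq:nu0}, $\|\Lambda^{1/2}D_\mu^{-1}\Lambda^{1/2}\|\leq C$. The operator $W=\alpha W_\gamma$ satisfies $0\leq W\leq V_m$, where $m=\alpha\rho_\gamma$ has mass at most $\kappa$. Hence $\sqrt W=J\sqrt{V_m}$ for a contraction $J$. By~\eqref{eq:monotone} and~\eqref{eq:nu0},
$$1+\sqrt WD_\mu^{-1}\sqrt W\geq1+J\sqrt{V_m}\,D_0^{-1}\sqrt{V_m}J^*\geq1-\frac\kappa{\nu_0}.$$
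Kato's inequality gives $W\leq\frac\pi2\Lambda$. The analogue of~\eqref{eq:R} at energy zero then shows that $\|\Lambda^{1/2}H_\gamma^{-1}\Lambda^{1/2}\|\leq C$. For $\delta_0$ small, a Neumann series gives the same bound for $H$, with twice the constant.

\medskip

\noindent$\bullet$ \textit{Step 2. A gain of regularity.}
By Hardy's inequality and~\eqref{eq:Hardy}, $\|H\Lambda^{-1}\|\leq C$. The three lines theorem shows that
$$T(z):=\Lambda^{z-1}H\Lambda^{-z}$$
is analytic and bounded by $C$ in the strip $0<\operatorname{Re}z<1$. By Cauchy's estimate, $\|T(s)-T(1/2)\|\leq C(s-1/2)$ for $1/2\leq s\leq3/4$. Step~1 says that $\|T(1/2)^{-1}\|\leq C$. Hence $T(s)$ has a uniformly bounded inverse for some $s>1/2$ depending only on $\kappa$. Since $H$ is injective on $H^{1/2}$, this means that $\|\Lambda^sH^{-1}\Lambda^{1-s}\|\leq C$.

\medskip

\noindent$\bullet$ \textit{Step 3. Conclusion.}
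From $H^2\leq C\Lambda^2$ and the operator monotonicity of fractional powers we get the upper bound in~\eqref{eq:abs}. In particular $\|\Lambda^{s-1}|H|^{1-s}\|\leq C$, and therefore
$$\big\|\Lambda^s|H|^{-s}\big\|\leq\big\|\Lambda^sH^{-1}\Lambda^{1-s}\big\|\;\big\|\Lambda^{s-1}|H|^{1-s}\big\|\leq C.$$
This is the lower bound in~\eqref{eq:abs} for $a=2s$. Smaller values of $a$ follow again from operator monotonicity.\qed

\end{document}
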